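\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\defn}[1]{\textsl{#1}}

\title[The width of the Bruhat order on $(0,1)$-matrices]{Corner sums, inversions, and the width of \\ the Bruhat order on $(0,1)$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine asymptotically the largest size of an antichain in the Bruhat order on the class~$\A(n,k)$ of $n\times n$ $(0,1)$-matrices with all line sums equal to~$k$.
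We prove that, uniformly for $1\le k\le n/2$, it is attained up to a factor $1+o(1)$ by the matrices with a given number of inversions, and that the same is true for the secondary Bruhat order.
In particular, the width of $\A(2k,k)$ is asymptotic to $3\cdot 2^{4k^2}/\big(e\,k^2(\pi k)^{2k}\big)$, which gives the asymptotic answer to a question of R.~A.~Brualdi and L.~Deaett.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \defn{width} of a finite poset is the largest size of an antichain.
By a classical theorem of R.~Stanley~\cite{Stanley}, the width of the Bruhat order on the permutations of~$[n]$ is the largest number of permutations with the same number of inversions, which is asymptotic to $6\,n!/\sqrt{2\pi n^3}$.
The proof relies on the hard Lefschetz theorem for the flag variety.

R.~A.~Brualdi and S.-G.~Hwang~\cite{BrualdiHwang} extended the Bruhat order to the $(0,1)$-matrices with prescribed row and column sums, by comparing their corner sums.
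A second extension, generated by interchanges of $2\times2$ submatrices, is called the secondary Bruhat order.
R.~A.~Brualdi and L.~Deaett~\cite{BrualdiDeaett} showed that the two orders differ in general, and the second one has since appeared in the geometry of bow varieties~\cite{BottaFosterRimanyi}.
Stanley's argument does not carry over, since these orders are not graded by the number of inversions (see Example~\ref{exm:slide}).

Let $\A(n,k)$ be the class of $n\times n$ $(0,1)$-matrices with $k$ ones in each row and column, and let $w(n,k)$ be the width of its Bruhat order.
The class~$\A(2k,k)$ has a minimum and a maximum, and Brualdi and Deaett~\cite{BrualdiDeaett} asked for the length of its longest chains and for the size~$w(2k,k)$ of its largest antichains.
Explicit antichains were constructed by A.~Conflitti, C.~M.~da~Fonseca and R.~Mamede~\cite{CFM13} and by M.~Ghebleh~\cite{Ghebleh}.
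The latter used \defn{inversions}, which are pairs of ones with one strictly above and strictly to the right of the other.
Two further results bear directly on the width.

\begin{theorem}[\cite{CFM12,FCS}]
\label{thm:known}
In the Bruhat order,
\begin{enumerate}[(i)]
\item the longest chains of $\A(2k,k)$ have $k^4+1$ elements,
\item the number of inversions is strictly increasing, so its level sets are antichains.
\end{enumerate}
\end{theorem}

For large~$k$, the best bounds on the width that we are aware of are those implied by~(i),
\[
|\A(2k,k)|/(k^4+1)\le w(2k,k)\le|\A(2k,k)|-k^4 .
\]
They differ by a factor of order~$k^4$.
We close this gap, and we do so for all classes~$\A(n,k)$.

\begin{theorem}
\label{thm:main}
As $n\to\infty$, uniformly for $1\le k\le n/2$, the following three numbers
\begin{enumerate}[(i)]
\item the largest number of matrices of $\A(n,k)$ with the same number of inversions,
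\item the width $w(n,k)$ of the Bruhat order on~$\A(n,k)$,
\item the width of the secondary Bruhat order on~$\A(n,k)$,
\end{enumerate}
are all of the form
\[
\big(1+o(1)\big)\,\frac{6}{\sqrt{2\pi}}\,\frac{|\A(n,k)|}{nk\sqrt{k(n-k)}} .
\]
\end{theorem}

E.~R.~Canfield and B.~D.~McKay~\cite{CanfieldMcKay} proved that $|\A(2k,k)|\sim e^{-1/2}\binom{2k}{k}^{4k}\big/\binom{4k^2}{2k^2}$.
Stirling's formula then gives the asymptotic answer to the question of Brualdi and Deaett.

\begin{corollary}
As $k\to\infty$, we have
\[
w(2k,k)\sim\frac{3}{\sqrt{2\pi}}\,\frac{|\A(2k,k)|}{k^3}\sim\frac{3\cdot2^{4k^2}}{e\,k^2\,(\pi k)^{2k}} .
\]
\end{corollary}

Exchanging zeros and ones reverses both orders, so Theorem~\ref{thm:main} also gives the widths for $n/2<k<n$.
Our upper bound holds for an order even weaker than the secondary Bruhat order, in which only interchanges between consecutive rows are allowed.
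The results are asymptotic: we obtain neither an exact formula nor a rate of convergence.

We view the corner sums of a matrix as a height function and follow the volume~$\rho$ under it (Section~\ref{sec:orders}).
For a uniformly random matrix, the covariance of~$\rho$ with any function~$f$ is a nonnegative combination of the increments of~$f$ along elementary moves that we call slides (Section~\ref{sec:random}).
Taking for~$f$ a function of~$\rho$ leads to a central limit theorem for inversions, and thus to the lower bound.
Taking for~$f$ the indicator of the matrices above an antichain leads to an upper bound, in the spirit of the LYM inequality and of the relation between width and variance studied by V.~B.~Alekseev and K.~Engel (see~\cite{Engel}).

These two bounds differ by a factor $n/(n-k)$, which is~$2$ for~$\A(2k,k)$.
The loss comes from vertically adjacent ones, which a slide passes in a single step.
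To remove it, we show in Section~\ref{sec:chains} that a long horizontal strip can be rearranged so as to have almost no such pairs, then raised by a large amount, and then restored, all along an increasing chain.
Averaging over the positions of the strip gives the sharp constant in Section~\ref{sec:antichains}.

\section{Three orders on $(0,1)$-matrices}
\label{sec:orders}

\subsection{Corner sums and interchanges}

The \defn{corner sums} of a rectangular $(0,1)$-matrix $X=(x_{ab})$ are the numbers $\Sigma_X(i,j):=\sum_{a\le i,\,b\le j}x_{ab}$.
For two matrices with the same row and column sums, the \defn{Bruhat order} is defined by $X\le Y$ if $\Sigma_X\ge\Sigma_Y$ entrywise.

An \defn{interchange} replaces a submatrix $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, or conversely.
In the first case it is \defn{increasing}: it lowers the corner sums by one on a rectangle and fixes the others.
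The increasing interchanges generate the \defn{secondary Bruhat order}.
By H.~J.~Ryser's theorem~\cite{Ryser}, two $(0,1)$-matrices with the same row and column sums are connected by interchanges.

\subsection{Jumps and slides}

The $i$th \defn{word} of~$X$ is the sequence of differences $\varepsilon_{ij}:=x_{ij}-x_{i+1,j}$, written with the letters $+,0,-$.
We denote by $S_i$ the set of columns where its letter is nonzero, and we set $m_i:=|S_i|$.

\begin{definition}
A \defn{jump} of color~$i$ from column~$j$ to column~$j'>j$ is an increasing interchange in rows $i,i+1$ and columns~$j,j'$.
It exchanges a letter $+$ at~$j$ with a letter $-$ at~$j'$ in the $i$th word, and preserves~$S_i$.
It is a \defn{slide} if $j$ and~$j'$ are consecutive in~$S_i$.
The \defn{slide order} is the order generated by the slides.
\end{definition}

An antichain of the Bruhat order is an antichain of the secondary Bruhat order, and the latter is an antichain of the slide order.
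For a function~$f$ on matrices, we set $\nabla_{ij}f(X):=f(X')-f(X)$ if there is a slide $X\to X'$ of color~$i$ starting at column~$j$, and $\nabla_{ij}f(X):=0$ otherwise.

\begin{example}
\label{exm:slide}
The slide $\left(\begin{smallmatrix}1&1&0\\0&1&1\end{smallmatrix}\right)\to\left(\begin{smallmatrix}0&1&1\\1&1&0\end{smallmatrix}\right)$ is a cover relation in all three orders, and creates three inversions.
\end{example}

We decompose jumps along the moving particle path, which is standard in the study of exclusion processes (see~\cite{KipnisLandim}).

\begin{lemma}
\label{lem:path}
Let $j_0<\dots<j_{r+1}$ be elements of~$S_i$ on which the $i$th word reads ${+}\,w_1\cdots w_r\,{-}$.
The jump from $j_0$ to~$j_{r+1}$ is a product, in some order, of one jump from $j_t$ to~$j_{t+1}$ for each $0\le t\le r$.
Just before the jump from $j_t$ to~$j_{t+1}$, these columns read
\[
{+}\,{-}\,w_1\cdots w_r\quad\text{if }t=0,
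\qquad\qquad
w_t\,w_1\cdots w_{t-1}\,{+}\,{-}\,w_{t+1}\cdots w_r\quad\text{if }t\ge1 .
\]
In particular, the matrix at that moment, together with~$t$ and the columns $j_0,\dots,j_{r+1}$, determines the initial matrix.
\end{lemma}

\begin{proof}
Move the last letter~$-$ to the front by adjacent exchanges, and then move the initial letter~$+$ to the end.
For $t\ge1$, the first of these letters passes~$w_t$ in columns $j_t,j_{t+1}$, and so does the second.
The first passage is a jump if $w_t={+}$, the second is a jump if $w_t={-}$, and otherwise nothing changes.
The two letters pass each other in columns~$j_0,j_1$.
\end{proof}

If we use all elements of~$S_i$ between the two ends, we see that a jump over $r$ nonzero letters is a product of $r+1$ slides.

\subsection{Volume and inversions}

From now on $1\le k\le n/2$, and we use the notation
\[
p:=\frac kn,\qquad
\bar a:=a-\frac{n+1}2,\qquad
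\psi_i:=\frac{i(n-i)}2,\qquad
\Psi:=\sum_{i=1}^{n-1}\psi_i=\frac{n^3-n}{12}.
\]
The \defn{volume} of $X\in\A(n,k)$ is $\rho(X):=\sum_{i,j\in[n]}\big(pij-\Sigma_X(i,j)\big)$.
Let $J$ be the all-ones matrix.
Since $Z:=X-pJ$ has zero line sums and $\psi_a-\psi_{a-1}=-\bar a$, summation by parts gives
\begin{equation}
\label{eq:volume}
\rho(X)=-\sum_{a,b}\bar a\,\bar b\,x_{ab}=\sum_{i=1}^{n-1}\psi_i\sum_j j\,\varepsilon_{ij}.
\end{equation}
A jump from $j$ to~$j'$ increases the volume by~$j'-j$.

Let $\nu(X)$ be the number of inversions of~$X$, and consider the symmetric bilinear form
\[
\langle X,Y\rangle:=\sum_{a,a',b,b'}\sgn(a'-a)\sgn(b'-b)\,x_{ab}\,y_{a'b'} .
\]

\begin{lemma}
\label{lem:inversions}
With $\nu_0:=nk(nk-2k+1)/4$, every $X\in\A(n,k)$ satisfies
\[
\nu(X)=\nu_0-\tfrac14\langle X,X\rangle=\nu_0+2p\,\rho(X)-\tfrac14\langle Z,Z\rangle .
\]
\end{lemma}

\begin{proof}
There are $2\nu_0$ unordered pairs of ones sharing no row and no column.
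Each contributes $-2$ to $\langle X,X\rangle$ if it is an inversion, and $2$ otherwise.
This gives the first equality.
Next, $\langle J,Y\rangle=4\sum\bar a\bar b\,y_{ab}$ for all~$Y$.
Hence $\langle J,J\rangle=0$ and $\langle J,Z\rangle=-4\rho(X)$, which gives the second.
\end{proof}

This formula also recovers Theorem~\ref{thm:known}\,(ii).
Indeed, $X-Y=\sum_{i,j<n}(\Sigma_X-\Sigma_Y)(i,j)\,E_{ij}$, where $E_{ij}$ is the block $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ placed in rows $i,i+1$ and columns~$j,j+1$, and $\langle E_{ij},X+Y\rangle$ is the sum of the entries of $X+Y$ in this block.
So $4\nu(Y)-4\nu(X)=\langle X-Y,X+Y\rangle$ is a sum of nonnegative terms when $X<Y$, and any entry where $X$ and~$Y$ differ gives a positive term.

\section{Random matrices with constant line sums}
\label{sec:random}

In this section we prove the lower bound of Theorem~\ref{thm:main} and prepare the upper bound.
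The symbols $\P$ and~$\E$ refer to a uniformly random $X\in\A(n,k)$, and limits are taken along an arbitrary sequence of pairs $(n,k)$ with $n\to\infty$.
An event is \defn{overwhelming} if its probability is $1-O(e^{-cn})$ for some $c>0$.
We set
\[
\sigma:=\frac{n(n+1)}{12}\sqrt{k(n-k)} .
\]
Note that $\sigma^2$ has order~$kn^5$, that $2p\sigma$ has order~$(kn)^{3/2}$, and that the estimate claimed in Theorem~\ref{thm:main} is $(1+o(1))\,|\A(n,k)|/(2p\sigma\sqrt{2\pi})$.

\subsection{Covariance identities}

If $m_i>0$, let $s_i$ be the mean of~$S_i$ and define
\begin{equation}
\label{eq:g}
g_{ij}:=\sum_{u\in S_i,\ u\le j}(s_i-u)=\frac1{m_i}\sum_{\substack{u,v\in S_i\\ u\le j<v}}(v-u)\ \ge0 .
\end{equation}
If $m_i=0$, we set $g_{ij}:=0$.
In a sum over the jumps $X\to X'$ available at~$X$, we always denote by $i$ the color and by $j<j'$ the columns of the jump.

\begin{proposition}
\label{prop:covariance}
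For any function~$f$ on $\A(n,k)$, we have
\[
\E[\rho f]
=\E\sum_{\text{jumps }X\to X'}\frac{2\psi_i\,(j'-j)}{m_i}\,\big(f(X')-f(X)\big)
=\E\sum_{i,j}2\psi_i\,g_{ij}\,\nabla_{ij}f .
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:volume}, we may treat each color~$i$ separately.
Condition on $S_i=\{j_1<\dots<j_m\}$ with $m>0$, and write $\varepsilon_j$ for~$\varepsilon_{ij}$.
For $j<j'$ in~$S_i$, let $I_{jj'}$ be the indicator of $(\varepsilon_j,\varepsilon_{j'})=(+,-)$.
The jump $X\to X'$ from $j$ to~$j'$ is a bijection from this event to the event $(\varepsilon_j,\varepsilon_{j'})=(-,+)$.
Therefore
\[
\E\big[(\varepsilon_{j'}-\varepsilon_j)f\bigm|S_i\big]=2\,\E\big[I_{jj'}\,(f(X')-f(X))\bigm|S_i\big].
\]
Since $\sum_j\varepsilon_j=0$, we have
\[
\sum_jj\,\varepsilon_j
=\frac1m\sum_{\substack{j,j'\in S_i\\ j<j'}}(j'-j)(\varepsilon_{j'}-\varepsilon_j)
=\sum_{t=1}^{m-1}g_{ij_t}\,(\varepsilon_{j_{t+1}}-\varepsilon_{j_t}),
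\]
and the two identities follow.
\end{proof}

\subsection{Concentration}

Proposition~\ref{prop:covariance} leads us to the two random variables
\[
V:=\sum_{\text{jumps }X\to X'}\frac{2\psi_i\,(j'-j)^2}{m_i}
\qquad\text{and}\qquad
R:=\sum_{\text{slides }X\to X'}2\psi_i\,g_{ij}.
\]
We control them with the martingale inequality of B.~Maurey~\cite{Maurey} (see also~\cite{McDiarmid}).
It states that if a function of a uniform permutation of~$[n]$ changes by at most~$D$ under any transposition, then it deviates from its mean by more than~$t$ with probability at most $2\exp(-t^2/(2nD^2))$.

\begin{lemma}
\label{lem:concentration}
Fix $C,\eta>0$.
Let $u$ be a function of an ordered pair of rows such that $|u|\le Ck$ and such that exchanging two columns changes~$u$ by at most~$C$.
Let $U(X):=\sum_i\psi_i\,u(X_i,X_{i+1})$, where $X_i$ is the $i$th row of~$X$, and let $\overline U(X)$ be the average of~$U$ over all row and column permutations of~$X$.
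Then the event $|U-\overline U|\le\eta kn^3$ is overwhelming.
\end{lemma}

\begin{proof}
Fix a matrix and permute its rows and its columns uniformly at random.
Exchanging two rows affects at most four terms of~$U$, so it changes~$U$ by~$O(kn^2)$.
The average of~$U$ over the row permutations is $\Psi$ times the average of~$u$ over all ordered pairs of distinct rows.
Exchanging two columns modifies at most $2k$ rows, hence a proportion at most $4k/n$ of these pairs, so it changes this average of~$U$ by~$O(kn^2)$.
We conclude by applying Maurey's inequality to the rows and then to the columns.
\end{proof}

\begin{proposition}
\label{prop:VR}
We have $\E V=\sigma^2$ and $\E|V/\sigma^2-1|\to0$.
Moreover, for fixed $\eta>0$, the event $R\ge(1-\eta)\,2p(1-p)\,\sigma^2$ is overwhelming.
\end{proposition}

\begin{proof}
Write $V=\sum_i\psi_i\,u_V(X_i,X_{i+1})$ and $R=\sum_i\psi_i\,u_R(X_i,X_{i+1})$.
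Consider two rows that differ in $m\le2k$ columns, so that their word has $m/2$ letters of each sign.
In any matrix of~$\A(n,k)$, the average of~$m$ over the pairs of distinct rows is $\overline m:=2k(n-k)/(n-1)$.

The number $u_V$ is a sum of at most $m^2/4$ terms, each at most~$2n^2/m$, and at most $m$ of them involve one of two given columns.
So Lemma~\ref{lem:concentration} applies to~$u_V/n^2$.
Two distinct random columns have mean square distance $n(n+1)/6$, hence the average of~$u_V$ over the column permutations is $mn(n+1)/24$.
Thus $\overline V=\Psi\,\overline m\,n(n+1)/24=\sigma^2$ for every~$X$.
As $V=O(\sigma^2)$, the claims on~$V$ follow.

The number $u_R$ is a sum of at most $k$ terms $2g_{ij}$, each at most~$kn$.
Exchanging two columns moves at most one element of~$S_i$, so it changes each $g_{ij}$ by at most~$n$, by the second formula in~\eqref{eq:g}.
It also adds or removes at most four columns in the set of columns where a slide starts.
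So $u_R$ changes by at most~$6kn$, and Lemma~\ref{lem:concentration} applies to~$u_R/(kn)$.

After a random column permutation, the support $\{j_1<\dots<j_m\}$ and the sequence of signs are uniform and independent.
The mean of~$j_t$ is $t(n+1)/(m+1)$, so that of~$g_{ij_t}$ is $\frac{n+1}{m+1}\cdot\frac{t(m-t)}2$.
For $t<m$, a slide starts at~$j_t$ with probability $\frac m{4(m-1)}$.
Summing over~$t$, the average of~$u_R$ is $(n+1)m^2/24$.
By convexity,
\[
\overline R\ge\Psi\,\frac{n+1}{24}\,\overline m^{\,2}=\frac n{n-1}\,2p(1-p)\,\sigma^2 .
\]
This has order~$k^2n^4$, so the claim on~$R$ follows.
\end{proof}

\subsection{Limit laws}

The next proof is the characteristic function form of Stein's method (see~\cite{Stein}).

\begin{proposition}
\label{prop:CLT}
The variable $\rho/\sigma$ converges in law to a standard Gaussian.
Moreover, uniformly over all functions $f:\A(n,k)\to[0,1]$, we have
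\begin{equation}
\label{eq:covarianceBound}
\E[\rho f]\le\big(1+o(1)\big)\,\sigma/\sqrt{2\pi}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi(t):=\E\,e^{\mathrm it\rho/\sigma}$.
Apply the first identity of Proposition~\ref{prop:covariance} to $e^{\mathrm it\rho/\sigma}$.
Since a jump increases~$\rho$ by $j'-j\le n$, Taylor's formula gives
\[
|\chi'(t)+t\chi(t)|\le|t|\;\E|V/\sigma^2-1|+t^2n/\sigma .
\]
The right-hand side tends to~$0$ uniformly on compact sets.
Integrating the derivative of $e^{t^2/2}\chi(t)$, we get $\chi(t)\to e^{-t^2/2}$.

The same identity applied to~$\rho$ gives $\E\rho^2=\E V=\sigma^2$, so $\rho/\sigma$ is uniformly integrable.
Hence $\E[\rho f]\le\E\max(\rho,0)\sim\sigma/\sqrt{2\pi}$.
\end{proof}

We now show that the last term in Lemma~\ref{lem:inversions} is negligible.
For permutations, this is the classical asymptotic equivalence of Kendall's and Spearman's rank correlations.

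\begin{lemma}
\label{lem:quadratic}
We have $\E\langle Z,Z\rangle^2\le k^2n^2$.
\end{lemma}

\begin{proof}
Let $H$ be an antisymmetric matrix with zero row sums, let $\tau$ be a uniform permutation, and let $e_{ab}:=\sgn(\tau(b)-\tau(a))$.
These signs are uncorrelated for disjoint pairs of indices, and $\E[e_{ab}e_{ac}]=1/3$ for distinct $a,b,c$.
With $\|\cdot\|$ the Frobenius norm, we get
\begin{equation}
\label{eq:antisymmetric}
\E\Big(\sum_{a,b}e_{ab}H_{ab}\Big)^2=2\|H\|^2+\frac43\sum_a\sum_{b\ne c}H_{ab}H_{ac}=\frac23\|H\|^2 .
\end{equation}
Now $\langle Z,Z\rangle=\sum_{a,a'}\sgn(a'-a)H_{aa'}$, where $H_{aa'}:=\sum_{b,b'}\sgn(b'-b)z_{ab}z_{a'b'}$ is antisymmetric with zero row sums.
The law of~$X$ is invariant under row permutations, so~\eqref{eq:antisymmetric} gives $\E\langle Z,Z\rangle^2\le\sum_{a,a'}\E H_{aa'}^2$.

In turn, $H_{aa'}=\sum_{b,b'}\sgn(b'-b)H'_{bb'}$ with $H'_{bb'}:=(z_{ab}z_{a'b'}-z_{ab'}z_{a'b})/2$.
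The matrix~$H'$ is antisymmetric with zero row sums, and $\|H'\|\le k$ since each row of~$Z$ has squared norm $k(1-p)$.
Invariance under column permutations gives $\E H_{aa'}^2\le k^2$.
\end{proof}

\begin{corollary}
\label{coro:lower}
We have $\displaystyle\max_r\P(\nu=r)\ge\frac{1-o(1)}{2p\sigma\sqrt{2\pi}}$.
\end{corollary}

\begin{proof}
Since $kn=o(p\sigma)$, Lemmas~\ref{lem:inversions} and~\ref{lem:quadratic} and Proposition~\ref{prop:CLT} show that $(\nu-\nu_0)/(2p\sigma)$ converges in law to a standard Gaussian.
For fixed $t>0$, the interval $[\nu_0,\nu_0+2p\sigma t]$ contains at most $2p\sigma t+1$ integers, and it contains~$\nu$ with probability tending to $\frac1{\sqrt{2\pi}}\int_0^te^{-x^2/2}dx$.
Apply the pigeonhole principle and let $t\to0$.
\end{proof}

\section{Long chains in horizontal strips}
\label{sec:chains}

This section concerns matrices of a fixed size, with no constraint on their line sums.
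Fix $0<q\le1/2$.
We write $\beta$ for the law of a matrix whose entries are independent and equal to~$1$ with probability~$q$, and $\E_\beta$ for the corresponding expectation.
An interchange preserves the weight $\beta(\omega)$ of a matrix~$\omega$.
Our aim is the following inequality.

\begin{proposition}
\label{prop:strip}
For any $\eta>0$, there are integers $2\le\ell\le M$ with the following property.
If a function $F:\{0,1\}^{\ell\times M}\to\R$ increases by at least $\gamma\ge0$ along every slide, then
\[
\max_{i,j}\ \E_\beta\nabla_{ij}F\ \ge\ (1-\eta)\,\gamma\,q/2 .
\]
\end{proposition}

A slide of a given color starts at a given column with probability at most $q(1-q)/2$.
The proposition thus gains a factor $1/(1-q)$ over the bound obtained by counting slides.

\subsection{Blocks}

Two matrices are \defn{linked} if they are connected by jumps and reversed jumps, that is, by interchanges in consecutive rows.
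The next lemma says that a few spare columns make all interchanges available.

\begin{lemma}
\label{lem:linked}
Let $B=(B'\mid B'')$ be a $(0,1)$-matrix such that every word of~$B''$ contains at least two letters of each sign.
If $C'$ is a $(0,1)$-matrix with the same row and column sums as~$B'$, then $B$ is linked to $(C'\mid B'')$.
\end{lemma}

\begin{proof}
By Ryser's theorem, we may assume that $C'$ comes from~$B'$ by one interchange, in rows $a<a'$.
We argue by induction on~$a'-a$, assuming only that the $a$th word of~$B''$ has a letter of each sign and that the following words have two.
The case $a'=a+1$ is clear.
Otherwise, name the two columns $j,j'$ so that row~$a$ reads $(1,0)$ and row~$a'$ reads $(0,1)$ on~$(j,j')$, and look at row~$a+1$.
\begin{itemize}
\item If it reads $(1,0)$, interchange in rows $a+1,a'$ and then in rows $a,a+1$. If it reads $(0,1)$, do the same in the opposite order.
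\item If it reads $(0,0)$, choose a column~$j''$ of~$B''$ with a $0$ in row~$a$ and a $1$ in row~$a+1$. Interchange in rows $a,a+1$ and columns $j,j''$, then in rows $a+1,a'$ and columns $j,j'$, and finally in rows $a,a+1$ and columns $j',j''$. The case $(1,1)$ is symmetric.
\end{itemize}
In each case the net effect is the desired interchange.
When we interchange in rows $a+1,a'$, at most one letter of the $(a+1)$st word of~$B''$ has been modified and the following words are intact, so the induction hypothesis applies.
\end{proof}

\begin{definition}
A \defn{block} is a $(0,1)$-matrix with $\ell$ rows and $\ell':=\ell+\lceil\sqrt\ell\,\rceil$ columns.
We denote by $\mu(B)$ the total number of nonzero letters in the words of a matrix~$B$.
For each block~$B$, we choose a block~$B^*$ which maximizes~$\mu$ among the blocks linked to~$B$.
\end{definition}

\begin{lemma}
\label{lem:block}
As $\ell\to\infty$, we have $\E_\beta\,\mu(B^*)\ge(2q-o(1))\,\ell\ell'$.
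\end{lemma}

\begin{proof}
Write $B=(B'\mid B'')$ with $B'$ square.
With probability $1-o(1)$, the matrix~$B''$ satisfies the hypothesis of Lemma~\ref{lem:linked} and all line sums of~$B'$ are within $\ell^{2/3}$ of~$q\ell$.
We assume both.

Let $Y$ be the $\ell\times\ell$ matrix with entries $y_{ab}:=\lfloor(a+b)q\rfloor-\lfloor(a+b-1)q\rfloor\in\{0,1\}$.
Its line sums are within~$1$ of~$q\ell$.
Since $2q\le1$, it has no two vertically adjacent ones, and so $\mu(Y)=2q\ell^2-O(\ell)$.

Let $\alpha:=\ell^{-1/4}$.
The entries of $(1-\alpha)Y+\alpha qJ$ lie in $[\alpha q,1-\alpha q]$.
Let $u_a$ and~$v_b$ be the row and column sums of $B'-(1-\alpha)Y-\alpha qJ$, which are~$O(\ell^{2/3})$, and let $t:=\sum_au_a$.
Adding $u_a/\ell+v_b/\ell-t/\ell^2=o(\alpha)$ to the entry $(a,b)$ of $(1-\alpha)Y+\alpha qJ$ gives a matrix~$W$ with the line sums of~$B'$.
For large~$\ell$, its entries lie in~$[0,1]$ and are within $2\alpha$ of those of~$Y$.

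By the integrality theorem for network flows, $W$ is a convex combination of $(0,1)$-matrices with the same line sums.
The function $\sum|w_{ab}-y_{ab}|$ is affine on $[0,1]^{\ell\times\ell}$, so one of these matrices, say~$C'$, differs from~$Y$ in at most $2\alpha\ell^2$ entries.
By Lemma~\ref{lem:linked}, we get $\mu(B^*)\ge\mu(C')\ge\mu(Y)-4\alpha\ell^2$.
\end{proof}

\subsection{Pumps}

Let $K$ and~$N$ be positive integers.
A \defn{strip} is a $(0,1)$-matrix with $\ell$ rows and $M:=N\ell'+(2\ell-1)K$ columns, divided from left to right into
\begin{itemize}
\item one \defn{left reservoir} of $K$ columns for each color $i\in[\ell-1]$,
\item $N$ blocks $B_1,\dots,B_N$,
\item a \defn{buffer} of $K$ columns,
\item one \defn{right reservoir} of $K$ columns for each color $i\in[\ell-1]$.
\end{itemize}
The blocks and the buffer form the \defn{middle} of the strip.
For each~$m$, fix a partition of the Boolean lattice $\{-,+\}^m$ into $\binom m{\lfloor m/2\rfloor}$ saturated chains~\cite{BTK}.

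\begin{definition}
The \defn{pump}~$\phi_i$ is the following partial map on strips.
Read the nonzero letters of the $i$th word in the left reservoir of color~$i$, and go one step down in their chain, which turns a $+$ into a~$-$.
Do the same in the right reservoir of color~$i$, going one step up.
The pump is defined when both steps exist and the $i$th word has a nonzero letter in the buffer.
The two modified columns are called \defn{active}.
\end{definition}

Thus $\omega\to\phi_i(\omega)$ is a jump over the whole middle, and it acts injectively on each of its two reservoirs.
Its domain and its action depend only on these reservoirs and on the buffer, so distinct pumps do not interfere.

Under~$\beta$, the nonzero letters of a word are uniform independent signs, and $2^{-m}\binom m{\lfloor m/2\rfloor}\to0$.
Hence $\phi_i$ is undefined with probability at most $\delta=\delta(K,q)$, where $\delta\to0$ as $K\to\infty$.

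For an integer~$T$, let $\Pi:=\phi_1^T\cdots\phi_{\ell-1}^T$ and let $G$ be its domain.
The event~$G$ is independent of the blocks.
As the pumps are injective and preserve weights, we have
\begin{equation}
\label{eq:domain}
\beta(G)\ge1-\ell T\delta .
\end{equation}

\subsection{Two chains with the same ends}

We compare two ways of going from $\omega$ to~$\Pi(\omega)$ by slides.
The first one is long.
Set $D:=2^{\ell\ell'}$, so that every block~$B$ is linked to~$B^*$ in at most $D$ steps, and assume that $T\ge2D$.

\begin{lemma}
\label{lem:long}
For any $\omega\in G$, there is a sequence of at least $(T-2D)\sum_{h=1}^N\mu(B_h^*)$ slides leading from $\omega$ to~$\Pi(\omega)$.
\end{lemma}

\begin{proof}
We first observe that one use of a pump can pay for a reversed jump in every block.
Suppose that we are given reversed jumps of color~$i$ in $r$ distinct blocks, in columns $j_1<j'_1<\dots<j_r<j'_r$.
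The $i$th word then has a $-$ at each~$j_t$ and a $+$ at each~$j'_t$.
Let $j'_0$ and~$j_{r+1}$ be the active columns of~$\phi_i$.
The jumps from $j'_t$ to~$j_{t+1}$ for $0\le t\le r$ have the same total effect as $\phi_i$ together with the given reversed jumps.

Call \defn{round} one application of each of the $\ell-1$ pumps.
By this observation, a round together with at most one jump or reversed jump in each block is a product of jumps.
We use $D$ rounds to turn every~$B_h$ into~$B_h^*$, then perform $T-2D$ rounds that leave the blocks alone, and use $D$ last rounds to restore the blocks.
This leads from $\omega$ to~$\Pi(\omega)$.
By Lemma~\ref{lem:path}, all these jumps are products of slides, and each of the $T-2D$ central rounds contributes at least $\sum_h\mu(B_h^*)$ slides.
\end{proof}

The second way applies the pumps one after the other.
Its merit is that, as $\omega$ varies, no slide in the middle is used more than four times by a given pump.

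\begin{lemma}
\label{lem:short}
Let $F$ be a function on strips which is nondecreasing along slides, and let $\Lambda:=\max_{i,j}\E_\beta\nabla_{ij}F$.
Then
\[
\E_\beta\big[\one_G\,(F\circ\Pi-F)\big]\le4\,T\ell\,\big(N\ell'+K+\ell K^3\big)\,\Lambda .
\]
\end{lemma}

\begin{proof}
Let $G_i$ be the domain of~$\phi_i$.
Write $F\circ\Pi-F$ as a telescoping sum of $T(\ell-1)$ increments along pumps.
These increments are nonnegative, and the pumps are injective and preserve weights.
So it suffices to prove that
\begin{equation}
\label{eq:onePump}
\E_\beta\big[\one_{G_i}\,(F\circ\phi_i-F)\big]\le\big(4(N\ell'+K)+4\ell K^3\big)\,\Lambda .
\end{equation}
For $\omega\in G_i$, let $j_0$ and~$j_{r+1}$ be the active columns, and let $j_1<\dots<j_r$ be the elements of~$S_i$ in the middle, carrying the letters $w_1,\dots,w_r$.
Note that $r\ge1$ and that $j_r$ lies in the buffer.
Lemma~\ref{lem:path} splits $\phi_i$ into jumps from $j_t$ to~$j_{t+1}$, which all preserve $S_i$ and the weight.
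We bound the number of strips~$\omega$ that can give rise to a given slide, specified by its initial matrix and its starting column.

If $1\le t\le r-1$, the jump is itself a slide in the middle.
By Lemma~\ref{lem:path}, the middle of its initial matrix displays all the letters $w_1,\dots,w_r$ except $w_t$ and~$w_r$, which sit in columns $j_0$ and~$j_{r+1}$ respectively.
Hence the left reservoir of color~$i$ is that of~$\omega$ if $w_t={+}$, and that of~$\phi_i(\omega)$ otherwise.
Likewise, the right one is that of~$\omega$ if $w_r={-}$, and that of~$\phi_i(\omega)$ otherwise.
As $\phi_i$ is injective on each reservoir, the slide and the two signs $w_t,w_r$ determine~$\omega$.
So each slide arises in this way at most four times, and these slides contribute at most $4(N\ell'+K)\Lambda$.

If $t\in\{0,r\}$, we split the jump further into slides by Lemma~\ref{lem:path}.
These slides start in a reservoir or in the buffer, hence in one of fewer than $2\ell K$ columns.
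Given such a slide, the two active columns, and whether $t=0$ or $t=r$, we recover~$\omega$ by applying twice the last assertion of Lemma~\ref{lem:path}.
So each slide arises in this way at most $2K^2$ times, and these slides contribute at most $4\ell K^3\Lambda$.
This proves~\eqref{eq:onePump}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strip}]
By Lemma~\ref{lem:long} and the independence of~$G$ from the blocks,
\[
\E_\beta\big[\one_G\,(F\circ\Pi-F)\big]\ge\gamma\,\beta(G)\,(T-2D)\,N\,\E_\beta\,\mu(B^*).
\]
Comparing with Lemma~\ref{lem:short} and using~\eqref{eq:domain}, we obtain
\[
\Lambda\ \ge\ \gamma\cdot\frac{\E_\beta\,\mu(B^*)}{4\ell\ell'}\cdot\frac{T-2D}T\cdot(1-\ell T\delta)\cdot\frac{N\ell'}{N\ell'+K+\ell K^3}.
\]
By Lemma~\ref{lem:block}, the first fraction is at least $(1-\eta/2)\,q/2$ for a suitable~$\ell$.
We then choose $T$, $K$ and~$N$, in this order, so that the product of the last three factors is at least $1-\eta/2$.
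\end{proof}

\section{Largest antichains}
\label{sec:antichains}

We now prove the upper bound.
Let $\F$ be an antichain of the slide order on~$\A(n,k)$, and let $f$ be the indicator of the matrices lying strictly above some element of~$\F$ in this order.
Then $f$ is nondecreasing along all slides, and increases by~$1$ along every slide leaving an element of~$\F$.

\subsection{Sparse classes}

Counting the slides that leave~$\F$ gives a bound which is sharp when $p\to0$.

\begin{proposition}
\label{prop:sparse}
We have $\displaystyle\P(\F)\le\frac{1+o(1)}{(1-p)\,2p\sigma\sqrt{2\pi}}$.
\end{proposition}

\begin{proof}
The second identity of Proposition~\ref{prop:covariance} gives $\E[\rho f]\ge\E[R\,\one_\F]$.
By Proposition~\ref{prop:VR}, this is at least $(1-\eta)\,2p(1-p)\sigma^2\big(\P(\F)-O(e^{-cn})\big)$ for any fixed $\eta>0$.
We conclude by~\eqref{eq:covarianceBound}.
\end{proof}

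\subsection{Typical dense matrices}

From now on we assume that $p\to q$ with $0<q\le1/2$.
We need two properties of typical matrices, and we derive both from the following classical monotonicity.

\begin{lemma}
\label{lem:balancing}
The number of $(0,1)$-matrices with given row and column sums does not decrease when two column sums $c\ge c'+2$ are replaced by $c-1$ and~$c'+1$.
\end{lemma}

\begin{proof}
Fix the other columns.
If they can be completed, and $d$ rows need exactly one more~$1$, then the number of completions is $\binom d{(d+c-c')/2}$.
This does not decrease when $c-c'\ge2$ is lowered by~$2$.
\end{proof}

\begin{lemma}
\label{lem:rates}
For fixed $\eta>0$, the event that $g_{ij}\ge2q(1-q)(\psi_j-\eta n^2)$ for all $i,j$ is overwhelming.
\end{lemma}

\begin{proof}
The law of the rows $i,i+1$ is that of two independent uniform $k$-subsets of~$[n]$, reweighted by the number of ways to fill the other rows.
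This weight depends only on~$m_i$.
It is nondecreasing in~$m_i$ by Lemma~\ref{lem:balancing}, because adding~$2$ to~$m_i$ replaces two remaining column sums $k,k-2$ by $k-1,k-1$.
So the lower tail of~$m_i$ is at most the one for independent subsets.
Moreover, $S_i$ is a uniform subset of~$[n]$ given its size.

Let $\zeta>0$ be small and fixed.
By Hoeffding's inequality for the hypergeometric law~\cite{Hoeffding}, the event that
\[
m_i/n\ge2q(1-q)-\zeta
\qquad\text{and}\qquad
\big|\,|S_i\cap[j]|-jm_i/n\,\big|\le\zeta n
\]
for all $i,j$ is overwhelming.
On this event, summation by parts shows that the elements of $S_i\cap[j]$ sum to $m_ij^2/(2n)+O(\zeta n^2)$, and in particular that $s_i=n/2+O(\zeta n)$.
Here the constants depend only on~$q$.
By~\eqref{eq:g}, we get $g_{ij}=\psi_j\,m_i/n+O(\zeta n^2)$, which suffices if $\zeta$ is small enough.
\end{proof}

Fix $0<\eta<1/100$ and take $\ell,M$ as in Proposition~\ref{prop:strip}.
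Let $X[a,b]$ be the submatrix of~$X$ in rows $a+1,\dots,a+\ell$ and columns $b+1,\dots,b+M$.
For $0\le a\le n$, set
\[
\theta_a:=\max(0,\psi_a-2\eta n^2),
\qquad\text{so that}\qquad
\Theta:=\sum_a\theta_a\ge\big(1-24\eta-o(1)\big)\,\frac{n^3}{12}.
\]
Sums over $a,b$ will range over the pairs with $\theta_a\theta_b>0$, for which $X[a,b]$ is well defined when $n$ is large.

\begin{lemma}
\label{lem:patterns}
The event that $\sum_{a,b}\theta_a\theta_b\,\one_{X[a,b]=\omega}\ge(1-\eta)\,\beta(\omega)\,\Theta^2$ for all strips~$\omega$ is overwhelming.
\end{lemma}

\begin{proof}
Consider first a matrix with independent entries equal to~$1$ with probability~$p$.
The sum has mean $(1+o(1))\beta(\omega)\Theta^2$, which has order~$n^6$, and changing one entry changes it by~$O(n^4)$.
By the bounded differences inequality~\cite{McDiarmid}, the event fails with probability~$O(e^{-cn^2})$.

Each row of this matrix has sum~$k$ with probability at least $1/(n+1)$, since $k$ is the most likely value.
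Given that all rows do, the most likely vector of column sums is $(k,\dots,k)$ by Lemma~\ref{lem:balancing}.
So the matrix lies in $\A(n,k)$ with probability at least $(n+1)^{-2n}$, and it is then uniform.
The event therefore fails for~$X$ with probability $O\big((n+1)^{2n}e^{-cn^2}\big)$.
\end{proof}

\subsection{Dense classes}

We can now remove the factor $1-p$ from Proposition~\ref{prop:sparse}.

\begin{proposition}
\label{prop:dense}
If $p\to q>0$, then $\displaystyle\P(\F)\le\frac{1+o(1)}{2p\sigma\sqrt{2\pi}}$.
\end{proposition}

\begin{proof}
We average~$f$ into a function on strips,
\[
F(\omega):=\frac1{\beta(\omega)}\sum_{a,b}\theta_a\theta_b\,\E\big[f(X)\,\one_{X[a,b]=\omega}\big].
\]
Let $\omega\to\omega'$ be a slide of color~$i$ starting at column~$j$.
Performed inside $X[a,b]$, it is a slide of~$X$, and it gives a bijection from the event $X[a,b]=\omega$ to the event $X[a,b]=\omega'$.
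Since $\beta(\omega)=\beta(\omega')$, we obtain
\begin{equation}
\label{eq:increment}
F(\omega')-F(\omega)=\frac1{\beta(\omega)}\sum_{a,b}\theta_a\theta_b\,\E\big[\nabla_{a+i,b+j}f(X)\,\one_{X[a,b]=\omega}\big].
\end{equation}
Keeping only the matrices $X\in\F$ and using Lemma~\ref{lem:patterns}, we see that $F$ increases along every slide by at least some $\gamma\ge0$ with
\[
\gamma\ge(1-\eta)\,\Theta^2\,\P(\F)-o(1).
\]

We next bound the mean increments of~$F$ from above.
For large~$n$ and $0\le t\le M$, we have $\psi_{a+t}-\eta n^2\ge\theta_a$ whenever $\theta_a>0$.
So on the event of Lemma~\ref{lem:rates},
\[
2\psi_{a+i}\,g_{a+i,b+j}\ge4q(1-q)\,\theta_a\theta_b .
\]
Multiply~\eqref{eq:increment} by~$\beta(\omega)$ and sum over the strips~$\omega$ in which a slide of color~$i$ starts at column~$j$.
As $0\le\nabla f\le1$, Proposition~\ref{prop:covariance} yields
\[
\E_\beta\nabla_{ij}F\le\sum_{a,b}\theta_a\theta_b\,\E\nabla_{a+i,b+j}f\le\frac{\E[\rho f]}{4q(1-q)}+o(1)
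\]
for all $i,j$.

By Proposition~\ref{prop:strip}, the left-hand side is at least $(1-\eta)\gamma q/2$ for some~$i,j$.
Together with~\eqref{eq:covarianceBound}, this gives
\[
(1-\eta)^2\cdot2q\cdot q(1-q)\,\Theta^2\;\P(\F)\le\big(1+o(1)\big)\,\sigma/\sqrt{2\pi}.
\]
Finally, $\sigma^2\sim q(1-q)(n^3/12)^2$, so $q(1-q)\Theta^2\ge(1-24\eta-o(1))^2\sigma^2$.
Since $\eta$ is arbitrarily small, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:known}\,(ii), the numbers (i), (ii), (iii) and the width of the slide order form a nondecreasing sequence.
The first is at least $(1-o(1))|\A(n,k)|/(2p\sigma\sqrt{2\pi})$ by Corollary~\ref{coro:lower}.
The last satisfies the matching upper bound by Proposition~\ref{prop:sparse} if $p\to0$, and by Proposition~\ref{prop:dense} if $p$ has a positive limit.
Every sequence of pairs $(n,k)$ has a subsequence along which $p$ converges, so the estimates are uniform in~$k$.
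\end{proof}

\begin{thebibliography}{CdFM13}

\bibitem[BFR23]{BottaFosterRimanyi}
T.~M. Botta, A.~O. Foster, and R.~Rim\'anyi.
Geometric Bruhat order on $(0,1)$-matrices.
arXiv:2311.05531, 2023.

\bibitem[BD07]{BrualdiDeaett}
R.~A. Brualdi and L.~Deaett.
More on the Bruhat order for $(0,1)$-matrices.
\emph{Linear Algebra Appl.}, 421:219--232, 2007.

\bibitem[BH04]{BrualdiHwang}
R.~A. Brualdi and S.-G. Hwang.
A Bruhat order for the class of $(0,1)$-matrices with row sum vector~$R$ and column sum vector~$S$.
\emph{Electron. J. Linear Algebra}, 12:6--16, 2004.

\bibitem[BTK51]{BTK}
N.~G. de~Bruijn, C.~van Ebbenhorst~Tengbergen, and D.~Kruyswijk.
On the set of divisors of a number.
\emph{Nieuw Arch. Wiskunde (2)}, 23:191--193, 1951.

\bibitem[CM05]{CanfieldMcKay}
E.~R. Canfield and B.~D. McKay.
Asymptotic enumeration of dense $0$-$1$ matrices with equal row sums and equal column sums.
\emph{Electron. J. Combin.}, 12:R29, 2005.

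\bibitem[CdFM12]{CFM12}
A.~Conflitti, C.~M. da~Fonseca, and R.~Mamede.
The maximal length of a chain in the Bruhat order for a class of binary matrices.
\emph{Linear Algebra Appl.}, 436:753--757, 2012.

\bibitem[CdFM13]{CFM13}
A.~Conflitti, C.~M. da~Fonseca, and R.~Mamede.
On the largest size of an antichain in the Bruhat order for $\A(2k,k)$.
\emph{Order}, 30:255--260, 2013.

\bibitem[Eng97]{Engel}
K.~Engel.
\emph{Sperner Theory}.
Cambridge University Press, 1997.

\bibitem[FdCS20]{FCS}
R.~Fernandes, H.~F. da~Cruz, and D.~Salom\~ao.
On a conjecture concerning the Bruhat order.
\emph{Linear Algebra Appl.}, 600, 2020.

\bibitem[Ghe14]{Ghebleh}
M.~Ghebleh.
Antichains of $(0,1)$-matrices through inversions.
\emph{Linear Algebra Appl.}, 458:503--511, 2014.

\bibitem[Hoe63]{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

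\bibitem[KL99]{KipnisLandim}
C.~Kipnis and C.~Landim.
\emph{Scaling Limits of Interacting Particle Systems}.
Springer, 1999.

\bibitem[Mau79]{Maurey}
B.~Maurey.
Construction de suites sym\'etriques.
\emph{C. R. Acad. Sci. Paris S\'er. A-B}, 288:A679--A681, 1979.

\bibitem[McD89]{McDiarmid}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics, 1989}, pages 148--188. Cambridge University Press, 1989.

\bibitem[Rys57]{Ryser}
H.~J. Ryser.
Combinatorial properties of matrices of zeros and ones.
\emph{Canad. J. Math.}, 9:371--377, 1957.

\bibitem[Sta80]{Stanley}
R.~P. Stanley.
Weyl groups, the hard Lefschetz theorem, and the Sperner property.
\emph{SIAM J. Algebraic Discrete Methods}, 1:168--184, 1980.

\bibitem[Ste86]{Stein}
C.~Stein.
\emph{Approximate Computation of Expectations}.
Institute of Mathematical Statistics, 1986.

\end{thebibliography}

\end{document}
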